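# A short proof of the discrete Lyapunov theorem for cyclic systems with variable delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balázs and Garab proved that a count of sign changes is a Lyapunov functional for unidirectional cyclic systems with variable delay. It does not increase, it drops at double zeros, and it stays constant only along regular states. We derive all three properties from one form of Rolle's theorem, applied on whole intervals, and we include a short proof of their finiteness theorem. A quantitative version of the argument bounds the functional explicitly on backward-bounded solutions, with no Lipschitz condition on the delay.

## 1. Statements and previous work

Fix $N\ge 0$ and $\delta\in\{\pm1\}$, and consider

$$\dot x^i(t)=f^i\bigl(t,x^i(t),x^{i+1}(t)\bigr)\quad(0\le i\le N),\qquad x^{N+1}:=x^0\circ\eta. \tag{1}$$

We write $\eta t$ for $\eta(t)$ and $\eta^k$ for the $k$-th iterate. Throughout we assume:

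* **(H1)** Each $f^i$ is continuous, with continuous partial derivatives $D_2f^i$ and $D_3f^i$.
* **(H2)** For $v\ne0$, we have $vf^i(t,0,v)>0$ if $i<N$, and $\delta vf^N(t,0,v)>0$.
* **(H3)** $\eta$ is continuous and strictly increasing, and $0<t-\eta t\le r$.

A *solution on an interval $I$* is a $C^1$ function $x=(x^0,\dots,x^N)$ on $I$ satisfying (1), with $x^0$ also defined and continuous on $[\eta t,t]$ for each $t\in I$. Put

$$u_i=x^i\quad(0\le i\le N),\qquad u_{N+1}=\delta\,x^0\circ\eta .$$

A *word* is a real function on a linearly ordered set. A number is a one-letter word, $g[s,t]$ is the restriction of $g$ to $[s,t]$, and **juxtaposition of words means concatenation**. The word $\delta W$ is $W$ with every letter multiplied by $\delta$. We write $W=0$ if all letters vanish.

Let $\operatorname{sc}(W)\le\infty$ be the number of strict sign changes of $W$, with $\operatorname{sc}(0)=0$. Call an integer $m$ *admissible* if $(-1)^m=\delta$. Let $V(W)$ be the least admissible integer $\ge\operatorname{sc}(W)$, or $\infty$ if $\operatorname{sc}(W)=\infty$. The *state* at time $t$ and the *discrete Lyapunov functional* are

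$$X_t=u_0[\eta t,t]\;u_1(t)\cdots u_N(t),\qquad V(t)=V(X_t).$$

The state $X_t$ is *regular* if $x^0$ is $C^1$ on $[\eta t,t]$ and the following hold.

* **(R1)** All zeros of $x^0$ in $[\eta t,t]$ are simple.
* **(R2)** If $x^0(t)=0$, then $\dot x^0(t)\cdot u_1(t)>0$.
* **(R3)** If $1\le i\le N$ and $u_i(t)=0$, then $u_{i-1}(t)\cdot u_{i+1}(t)<0$.
* **(R4)** If $x^0(\eta t)=0$, then $\delta\, x^N(t)\cdot\dot x^0(\eta t)<0$.

Two further hypotheses are used only in part (d) below.

* **(H4)** For each bounded $B\subset\mathbb R^2$ there is $C>0$ with $|f^i(t,z,v)|\le C(|z|+|v|)$ for all $i$, all $t$ and $(z,v)\in B$.
* **(H5)** The iterates $\eta^k$, $k\ge0$, have a common Lipschitz constant $L$.

**Theorem 1** (Balázs–Garab [1, Theorems 3.3, 3.4, 3.5, 3.9]). *Let $x$ be a solution on $I$, and let $t\in I$.*

**(a)** *$V$ is nonincreasing on $I$.*

**(b)** *Suppose that $\eta^2t\in I$, $X_t\neq0$, and $x^i(t)=x^{i+1}(t)=0$ for some $0\le i\le N$. Then $V(t)=\infty$ or $V(t)<V(\eta^2t)$.*

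**(c)** *Suppose that $\eta^3t\in I$, $X_t\ne0$, and $V(\eta^3t)=V(t)<\infty$. Then $X_t$ is regular.*

**(d)** *Suppose that (H4) and (H5) hold, $I=\mathbb R$, and $x$ is bounded on $(-\infty,0]$. If there is $\sigma$ with $x(\eta^k\sigma)=0$ for all $k\ge0$, then $x\equiv0$. If $x\not\equiv0$, then $V$ is finite everywhere.*

Section 5 matches this formulation with that of [1].

**Previous work.** Counting sign changes for delay equations goes back to Myshkis and to Mallet-Paret [7]. Mallet-Paret and Sell [8] treated cyclic systems with constant delay, including bidirectional ones, which are outside the scope of [1] and of this note. Krisztin and Arino [6] treated scalar equations with variable delay.

The only proof of Theorem 1 that I know is the one in [1], which builds on [6, 8]. The theorem is applied to Morse decompositions in [2]. The proof in [1] is local in time. Part (a) uses lower semicontinuity of $V$, a continuation argument, and a case analysis of the state at time $t+\varepsilon$. Part (b) has six cases and subcases, with adjustments for $N=0$ and $N=1$. Part (c) needs further analyses of the state at time $t-\varepsilon$.

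**What is new.** We deduce (a)–(c) from a single comparison of words, Lemma 3, whose proof is the mean value theorem. We need no continuity property of $V$, no continuation argument and no classification of multiple zeros. All $N$, both signs $\delta$, and all positions of the double zero are treated together. Part (d) is proved by a condensed form of the argument in [1].

The method also gives the following result, which I believe is new. It is not needed for Theorem 1.

**Theorem 2.** *Assume (H1)–(H3). Let $x$ be a solution on $(-\infty,T]$ with $|x^i|\le M$ for all $i$. Suppose that $C>0$ satisfies*

$$D_2f^i(t,z,v)\le C,\qquad |f^i(t,0,v)|\le C|v| \tag{2}$$

*for all $i$, $t\le T$ and $|z|,|v|\le M$. Then, with $e=2.718\ldots$,*

$$V(t)<N+1+eCr\qquad\text{for all }t\le T.$$

For autonomous $f$, condition (2) holds automatically, with $C$ depending only on $f$ and $M$. Thus $V$ is bounded on the global attractor for every state-dependent delay that satisfies (H3) along solutions. Boundedness was known for constant delay [5, 7]. For scalar state-dependent equations, Bartha, Garab and Krisztin [3] proved it under an additional condition, and wrote that they did not expect it for their general class of delays.

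**Sources of ideas.** The integrating factor below is standard and is used in [1]. Comparison (6) is a version of the classical Budan–Fourier theorem. Cyclic sign counts for chains of derivatives appear in Elias's work on ordinary differential equations [4]. Assigning arbitrary signs to zeros, as in Lemma 4, is the $S^+$ count of total positivity; see Schwarz [9]. No result from these sources is assumed.

## 2. Rotation and Rolle's theorem

A *pattern* is a nonempty finite alternating sequence of signs $\epsilon_1,\dots,\epsilon_k$. It *occurs* in a word $W$ if there are positions $p_1<\dots<p_k$ with $\epsilon_jW(p_j)>0$ for all $j$. For $W\neq0$, the supremum of the lengths of such patterns is $\operatorname{sc}(W)+1$.

Write $A\preceq B$ if every pattern that occurs in $A$ also occurs in $B$. This relation is transitive and implies $V(A)\le V(B)$. It also implies $YAZ\preceq YBZ$ for all words $Y,Z$, because a consecutive piece of a pattern is a pattern. Doubling a letter or deleting a zero does not change which patterns occur.

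**Rotation.** For all words $A,B$,

$$V\bigl(A\,(\delta B)\bigr)=V(BA). \tag{3}$$

To see this, let $m\ge1$ be admissible. A nonzero word has $V\ge m$ exactly when a pattern of length $m$ occurs in it. Such a pattern satisfies $\delta\epsilon_m=-\epsilon_1$. It therefore remains a pattern when a piece is moved from one end to the other and multiplied by $\delta$. This proves (3).

**Rolle's theorem.** Fix a solution on $I$ and an index $0\le i\le N$. Then $\dot u_i=au_i+g$, where

$$a(t)=\int_0^1D_2f^i\bigl(t,hx^i(t),x^{i+1}(t)\bigr)\,dh,\qquad g(t)=f^i\bigl(t,0,x^{i+1}(t)\bigr).$$

By (H2) and continuity, $\operatorname{sgn}g=\operatorname{sgn}u_{i+1}$. Hence $y=e^{-\int a}u_i$ satisfies

$$\operatorname{sgn}y=\operatorname{sgn}u_i,\qquad \operatorname{sgn}\dot y=\operatorname{sgn}u_{i+1}\qquad\text{on }I. \tag{4}$$

In particular, for $s<t$ in $I$,

$$u_i[s,t]=0\ \Longrightarrow\ u_{i+1}[s,t]=0. \tag{5}$$

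**Lemma 3.** *Let $s<t$ in $I$ and $0\le i\le N$. Let $w_i=u_i(t)$; if $u_i(t)=0$ and $u_i[s,t]\ne0$, then $w_i$ may instead be any real number. Then*

$$u_i[s,t]\;w_i\ \preceq\ u_i(s)\;u_{i+1}[s,t].$$

*Proof.* Let $\epsilon_1,\dots,\epsilon_k$ be a pattern. Suppose that $s\le t_1<\dots<t_k\le t$ satisfy $\epsilon_jy(t_j)>0$ for all $j$, except that $y(t_k)=0$ is allowed when $k\ge2$.

For each $j\ge2$, the mean value theorem gives $\xi_j\in(t_{j-1},t_j)$ with $\epsilon_j\dot y(\xi_j)>0$. Likewise, either $\epsilon_1y(s)>0$, or there is $\xi_1\in(s,t_1)$ with $\epsilon_1\dot y(\xi_1)>0$. By (4), the pattern occurs in the right-hand word.

This covers every pattern in the left-hand word (take $t_k=t$ if $w_i$ is used), except a single sign that occurs only at $w_i$. In that case $u_i[s,t]\neq0$ contains the opposite sign. The single sign is then part of a pattern of length two, which is covered. ∎

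Apply the lemma for $i=0,1,\dots,N$ in turn:

$$u_0[s,t]\,w_0\cdots w_N\ \preceq\ u_0(s)\,u_1[s,t]\,w_1\cdots w_N\ \preceq\ \cdots\ \preceq\ u_0(s)\cdots u_N(s)\,u_{N+1}[s,t].$$

By (H3), $u_{N+1}[s,t]$ is an increasing reparametrization of $\delta u_0[\eta s,\eta t]$. So, for any $w_0,\dots,w_N$ allowed in Lemma 3,

$$\boxed{\,u_0[s,t]\;w_0\cdots w_N\ \preceq\ u_0(s)\cdots u_N(s)\;\bigl(\delta u_0[\eta s,\eta t]\bigr).\,} \tag{6}$$

## 3. Proof of Theorem 1

### Part (a)

Let $s<t$ in $I$, and suppose first that $s\ge\eta t$. Take $w_i=u_i(t)$ in (6) and put $u_0[\eta t,s]$ in front of both sides. This gives

$$X_t\ \preceq\ u_0[\eta t,s]\;u_0(s)\cdots u_N(s)\;\bigl(\delta u_0[\eta s,\eta t]\bigr).$$

Rotating the last block to the front turns the right side into $X_s$, up to doubled letters. Hence

$$V(t)\le V(s),\qquad\text{and}\qquad X_s=0\ \Longrightarrow\ X_t=0. \tag{7}$$

For general $s<t$, divide $[s,t]$ into finitely many steps shorter than the minimum of the delay on $[s,t]$. Thus (7) holds for all $s<t$ in $I$. ∎

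### Filling the zeros

The next lemma says that $V(\eta^2t)$ bounds the count at time $t$ even after the zeros among $u_0(t),\dots,u_{N+1}(t)$ are given arbitrary signs.

**Lemma 4.** *Let $t,\eta^2t\in I$ and $X_t\ne0$. Let $w_0,\dots,w_{N+1}$ be real numbers with $w_i=u_i(t)$ whenever $u_i(t)\ne0$. Then the word*

$$F=u_0[\eta t,t]\;w_0\cdots w_{N+1}$$

*satisfies $V(F)\le V(\eta^2t)$.*

*Proof.* Put $t'=\eta t$ and $t''=\eta^2t$. We have $u_0[t'',t']\ne0$, since otherwise (5) gives $X_{t'}=0$ and (7) gives $X_t=0$. Equivalently, $u_{N+1}[t',t]\ne0$. By (5), $u_i[t',t]\ne0$ for every $i$.

We may therefore apply (6) on $[t',t]$. Appending $w_{N+1}$ to both sides and rotating, we obtain

$$V(F)\le V\bigl(u_0[t'',t']\;(\delta w_{N+1})\;u_0(t')\;u_1(t')\cdots u_N(t')\bigr).$$

The single letter $u_0(t')$ is either zero or equal to $\delta w_{N+1}$, so we delete it. Since $u_0[t'',t']\neq0$, comparison (6) applies on $[t'',t']$ with the letters $\delta w_{N+1},u_1(t'),\dots,u_N(t')$. Its right side rotates into $X_{t''}$, up to a doubled letter. ∎

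Let $F_0$ denote the unfilled word, in which $w_i=u_i(t)$ for all $i$. Note that $X_t\preceq F_0$.

### Part (b)

Assume $V(t)<\infty$, and fix an occurrence of a longest pattern in $F_0\ne0$. The adjacent letters $w_i,w_{i+1}$ are free. One of the two choices $(w_i,w_{i+1})=\pm(1,-1)$ lengthens the pattern by two. By Lemma 4,

$$V(t)+2\le V(F)\le V(\eta^2t).\qquad ∎$$

### Part (c)

By (7), $V(s)$ is constant and $X_s\neq0$ for $s\in[\eta^3t,t]$. So by (b), for $s\in[\eta t,t]$, no two consecutive numbers among $u_0(s),\dots,u_{N+1}(s)$ vanish. At a zero of $x^0$, the derivative $\dot x^0$ has the sign of $u_1$. This proves (R1) and (R2).

If (R3) fails at $i$, then the zero $u_i(t)$ lies between two letters of the same nonzero sign. Giving $w_i$ the opposite sign adds two sign changes to $F_0$. Hence $V(F)\ge V(t)+2$, contradicting Lemma 4.

If (R4) fails, then $w_{N+1}$ is free. Put $\epsilon=\operatorname{sgn}u_N(t)$, which is nonzero. By (R1) and the failure of (R4), $x^0$ has sign $\delta\epsilon$ just to the right of its zero $\eta t$. A longest pattern in $X_t$ therefore begins with $\delta\epsilon$ and ends with $\epsilon$. So $\operatorname{sc}(X_t)$ is admissible and equals $V(t)$. The choice $w_{N+1}=-\epsilon$ adds a sign change, giving $V(F)>V(t)$. This again contradicts Lemma 4. ∎

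### Part (d)

Extend the sequence $(u_n)$ to all $n\ge0$ by $u_{n+N+1}=\delta u_n\circ\eta$. Call $\sigma$ *flat* if $u_n(\sigma)=0$ for all $n$, that is, if $x(\eta^k\sigma)=0$ for all $k\ge0$.

Let $\sigma$ be flat. Choose $C$ in (H4) for a bounded set containing all pairs $(x^i(s),x^{i+1}(s))$ with $s\le\sigma$. Put

$$h=\frac1{4CL},\qquad J=[\sigma-h,\sigma],\qquad \mu=\sup_n\max_J|u_n|<\infty .$$

The interval $\eta^k(J)$ has length at most $Lh$. On it $|\dot x^i|\le2C\mu$, and $x^i$ vanishes at its right endpoint. Hence $\mu\le2C\mu Lh=\mu/2$, so every point of $J$ is flat. Repeating with the same $h$ gives $x=0$ on $(-\infty,\sigma]$. By (7), $x\equiv0$.

Now suppose $V(t)=\infty$ for some $t$. Then the zeros of $u_0$ accumulate at some $\sigma\in[\eta t,t]$. By (4), (H3) and Rolle's theorem, a zero of $u_{n+1}$ lies strictly between any two zeros of $u_n$. So the zeros of every $u_n$ accumulate at $\sigma$. Thus $\sigma$ is flat, and $x\equiv0$. ∎

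## 4. Proof of Theorem 2

We repeat the proof of (a), now recording the sizes of the letters. The underlying principle, that rapid oscillation forces decay, is familiar from [7]. Here we measure it by a product.

Suppose that $V(t_*)\ge N+1+eCr$ for some $t_*\le T$. Choose an admissible integer $m$ with $N+1+eCr\le m\le V(t_*)$. For a word $W$, let

$$P(W)=\sup\ \prod_{j=1}^m|W(p_j)|,$$

where the supremum is over all occurrences $p_1<\dots<p_m$ of patterns of length $m$, and $\sup\emptyset=0$. Since $m\ge2$, we have $P(X_{t_*})>0$. Also $P(X_t)\le M^m$ for all $t\le T$. The proof of (3) shows that $P$ is unchanged by rotation, and it is unchanged by doubling a letter.

Put $q=e^{(2-e)Cr}<1$. We claim that

$$P(X_t)\le q^{N+1}P(X_{\eta t})\qquad(t\le T). \tag{8}$$

Iterating (8) gives $P(X_{t_*})=0$, which is the desired contradiction.

To prove (8), put $s=\eta t$ and

$$W_i=u_0(s)\cdots u_{i-1}(s)\;u_i[s,t]\;u_{i+1}(t)\cdots u_N(t)\qquad(0\le i\le N+1).$$

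Then $W_0=X_t$, and $P(W_{N+1})=P(X_s)$ by rotation. It suffices to show that $P(W_i)\le qP(W_{i+1})$ for $i\le N$.

Take an occurrence of a pattern of length $m$ in $W_i$. Only $N$ letters of $W_i$ lie outside the block $u_i[s,t]$. So the occurrence uses times $t_1<\dots<t_k$ in that block, with signs $\epsilon_1,\dots,\epsilon_k$, where

$$k-1\ge m-N-1\ge eCr.$$

Put $t_0=s$ and $d_j=t_j-t_{j-1}$, so that $\sum_j d_j\le r$. The mean value theorem for $y$ gives

$$u_i(t_j)=\exp\Bigl(\int_{t_{j-1}}^{t_j}a\Bigr)\,u_i(t_{j-1})+d_j\exp\Bigl(\int_{\xi_j}^{t_j}a\Bigr)\,g(\xi_j)$$

with $\xi_j\in(t_{j-1},t_j)$; if $d_1=0$, take $\xi_1=s$. By (2), $a\le C$ and $|g|\le C|u_{i+1}|$. Recall that $g$ has the sign of $u_{i+1}$. For $j\ge2$ the first term on the right has sign $-\epsilon_j$. Therefore

$$|u_i(t_j)|\le Cd_j\,e^{Cd_j}\;\epsilon_ju_{i+1}(\xi_j)\qquad(2\le j\le k),$$

$$|u_i(t_1)|\le(1+Cr)\,e^{Cd_1}\max\{\epsilon_1u_i(s),\ \epsilon_1u_{i+1}(\xi_1)\}.$$

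For $j\ge2$, replace the letter $u_i(t_j)$ by $u_{i+1}(\xi_j)$. Replace $u_i(t_1)$ by whichever of $u_i(s)$ and $u_{i+1}(\xi_1)$ attains the maximum. Keep the other letters. This produces an occurrence of the same pattern in $W_{i+1}$. By the inequality of arithmetic and geometric means, the ratio of the old product to the new one is at most

$$(1+Cr)\,e^{Cr}\prod_{j=2}^k(Cd_j)\ \le\ e^{2Cr}\Bigl(\frac{Cr}{k-1}\Bigr)^{k-1}\ \le\ e^{2Cr-(k-1)}\ \le\ q .$$

This proves (8). ∎

Both terms in the bound are needed.

* For $\delta=(-1)^{N+1}$ and any $C>0$, the constants $u_i=(-1)^i$ solve $\dot u_i=C(u_i+u_{i+1})$ and have $V=N+1$.
* For $C=\pi/2+2\pi n$ with $n\ge0$ an integer, the function $\cos Ct$ solves $\dot x(t)=-Cx(t-1)$ and has $V=2n+1$.

## 5. Comparison with the formulation in [1]

The paper [1] uses segments $x_t$ on $[-r,0]\cup\{1,\dots,N\}$ and writes $\tau(t)=t-\eta t$. Our $X_t$ is the restriction of $x_t$ to $[-\tau(t),0]\cup\{1,\dots,N\}$, and our $V(t)$ is its $V(x_t,-\tau(t))$. Conditions (R1)–(R4) define its set $\mathcal R_{-\tau(t)}$. Its additional sign assumptions on $D_3f^i(t,0,0)$ are not needed. Three points of reading should be made explicit.

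1. The hypothesis "$x_t\ne0$" in (b) and (c) must mean $X_t\ne0$, and this loses no valid case. By (5), $X_t=0$ and $\eta t\in I$ imply $X_{\eta t}=0$. So if $X_t=0$, then $V$ has not dropped and the state is not regular.

2. Differentiability in (c) concerns $[\eta t,t]$, because $[t-r,\eta t)$ may still contain part of a merely continuous initial function. If $t-r\in I$, and in particular for entire solutions, neither this distinction nor the previous one arises.

3. For $N=0$, condition (R2) contains the factor $\delta$ through $u_1=\delta x^0\circ\eta$. This sign is forced by (H2) and agrees with the scalar definition in [3, 6].

Finally, by invariance, every point of a global attractor or of a backward-bounded pullback attractor lies on a backward-bounded entire solution. Hence (d) also gives the finiteness of $V$ on attractors stated in [1, Theorem 3.10].

## References

[1] I. Balázs and Á. Garab, *Discrete Lyapunov functional for cyclic systems of differential equations with time-variable or state-dependent delay*, J. Differential Equations 452 (2026), 113768; arXiv:2502.03648. Numbering and comparisons refer to the arXiv version.

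[2] I. Balázs, Á. Garab and T. Rauscher, *Morse decomposition for semi-dynamical systems with an application to systems of state-dependent delay differential equations*, arXiv:2507.11382.

[3] F. A. Bartha, Á. Garab and T. Krisztin, *Morse decomposition of scalar differential equations with state-dependent delay*, arXiv:2410.23491.

[4] U. Elias, *Oscillation Theory of Two-Term Differential Equations*, Kluwer, 1997.

[5] Á. Garab, *Absence of small solutions and existence of Morse decomposition for a cyclic system of delay differential equations*, J. Differential Equations 269 (2020).

[6] T. Krisztin and O. Arino, *The two-dimensional attractor of a differential equation with state-dependent delay*, J. Dynam. Differential Equations 13 (2001), 453–522.

[7] J. Mallet-Paret, *Morse decompositions for delay-differential equations*, J. Differential Equations 72 (1988), 270–315.

[8] J. Mallet-Paret and G. R. Sell, *Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions*, J. Differential Equations 125 (1996), 385–440.

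[9] B. Schwarz, *Totally positive differential systems*, Pacific J. Math. 32 (1970), 203–229.
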